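\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\classR}{\mathcal{R}_\Gamma}
\newcommand{\classT}{\mathcal{T}_\Gamma}
\newcommand{\proj}{\mathrm{r}}
\newcommand{\inv}{^{-1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Realizing root data with group actions by an explicit cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a reduced root datum with commuting actions of the absolute Galois
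group of a field $k$ and of a finite group $\Gamma$ that preserves a base.
Adler and Lansky proved that it comes from a connected reductive $k$-group
with a maximal $k$-torus and a $\Gamma$-action, and that these are unique up
to a natural equivalence. We give a short proof, the same for all fields, in
which the required descent datum is written down using a formula of Langlands
and Shelstad. It needs neither the Gille--Raghunathan theorem on maximal tori
nor the structure theory of fixed-point groups.

A separate argument, which also avoids both, shows that the group can be
chosen quasisplit, with $\Gamma$ preserving a Galois-stable pinning.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $k$, a separable closure $K$ of $k$, and a finite group $\Gamma$.
Write $\Gal(k)$ for $\Gal(K/k)$. All actions and cocycles of $\Gal(k)$ are
understood to be continuous.

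Adler and Lansky \cite{AL} compare the following two sets.
\begin{enumerate}[(A)]
\item
The set $\classR$ consists of the reduced root data with an action of
$\Gal(k)\times\Gamma$ for which some base is $\Gamma$-stable, taken up to
equivariant isomorphism.
\item
The set $\classT$ consists of equivalence classes of triples $(G,T,\varphi)$.
Here $G$ is a connected reductive $k$-group, $T$ is a maximal $k$-torus, and
$\varphi$ is an action of $\Gamma$ on $G$ by $k$-automorphisms that preserve
$T$ and some Borel subgroup of $G_K$ containing $T_K$. Two triples are
equivalent if some isomorphism $\nu\colon G_K\to G'_K$ restricts to a
$\Gamma$-equivariant $k$-isomorphism $T\to T'$.
\end{enumerate}
Sending a triple to its root datum $\Psi(G,T)$ defines a map
$\proj_\Gamma\colon\classT\to\classR$. Our purpose is to give a simpler proof
of the main theorem of \cite{AL}.

\begin{thm}[Adler--Lansky]
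\label{thm:main}
For every $k$ and $\Gamma$, the map $\proj_\Gamma$ is bijective.
\end{thm}

The content of the theorem is surjectivity. For this one has to lift a Galois
cocycle from the Weyl group to the $\Gamma$-fixed points of the normalizer of
a torus. Tits's representatives fail to do so only because the representative
of a simple reflection $s_\alpha$ has square $\alpha^\vee(-1)$. This sign can
be cancelled using an equivariant function $a$ on the roots with
$a(-\alpha)=-a(\alpha)$. Such a function exists because no element of $\Gamma$
sends a root to its negative. Besides elementary facts about roots, the proof
uses only the existence and isomorphism theorems for split groups, Galois
descent, and the braid relations for Tits's representatives.

The construction in \cite{AL} also supplies a particularly good triple in each
class. We recover this refinement by a second argument, which the proof of
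Theorem~\ref{thm:main} does not use.

\begin{thm}[Adler--Lansky]
\label{thm:quasisplit}
Each class in $\classT$ has a representative $(G,T,\varphi)$ in which $G$ is
$k$-quasisplit and has a pinning stable under both $\Gal(k)$ and
$\varphi(\Gamma)$.
\end{thm}

The torus of this pinning need not be $T$. The proofs of the two theorems are
in \S\ref{sec:proofs}.

We now describe what is taken from earlier work. The only previous proof of
these theorems that we know is the one in \cite{AL}. It determines the root
datum and Weyl group of the connected $\Gamma$-fixed subgroup of a quasisplit
group. It then applies to that subgroup the theorem of Gille \cite{Gille} and
Raghunathan \cite{Rag} that every Weyl group cocycle of a quasisplit group
comes from a maximal torus. That theorem goes back to \cite{Kot82} and rests
on Steinberg's theorem on rational conjugacy classes \cite{St65}; see
\cite[\S2.3]{BGL}. We use none of these results. From the proof in \cite{AL}
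we retain the standard setup of \S\ref{sec:pinned} and the appeal to the
isomorphism theorem for injectivity.

The functions $a$ are the $a$-data of Langlands and Shelstad, and
formula~\eqref{eq:m} and its cocycle property are theirs
\cite[\S\S2.1--2.3]{LS}. Kottwitz and Shelstad \cite[\S2]{KS} treat arbitrary
fields and $a$-data invariant under an automorphism. These authors use the
formula to attach an invariant to a maximal torus that is already given. Our
observation is that it needs only the abstract root datum, and so can be used
to produce the group and the torus. We include the short verification.

The elements $X+E$ in the proof of Theorem~\ref{thm:quasisplit} come from
Kostant's work \cite{Kos}, and the argument was suggested by Kottwitz's
comparison of $a$-data with the Kostant section in characteristic zero
\cite{Kot99}. Choosing a rational regular element when $k$ is infinite, and
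using Lang's theorem when $k$ is finite, is also the plan of the usual proof
of the Gille--Raghunathan theorem. The root system argument in
Lemma~\ref{lem:regular} is standard (cf.~\cite[\S1.32]{St68}), and the special
behavior of type $A_{2r}$ in characteristic two is well known
(cf.~\cite{AL,ALRR}).

\section{Root data and pinned groups}
\label{sec:pinned}

We use the existence and isomorphism theorems in the following form
\cite[XXV, 1.1 and XXIII, 4.1]{SGA3}. Over any field, each reduced based root
datum belongs to a pinned split connected reductive group. Each isomorphism
between the based root data of two such groups is induced by a unique
isomorphism of pinned groups.

Let $\Psi$ represent an element of $\classR$. Let $\Phi$ be its root system,
$W$ its Weyl group, and $\Delta$ a $\Gamma$-stable base. We have
$\Aut(\Psi)=W\rtimes D$, where $D$ is the stabilizer of $\Delta$. Write the
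automorphism of $\Psi$ given by $\sigma\in\Gal(k)$ as
\[
\sigma_\Psi=c_\sigma\,\sigma^\star,\qquad c_\sigma\in W,\quad \sigma^\star\in D.
\]
Then $\sigma\mapsto\sigma^\star$ is a homomorphism. Since $\Gamma$ acts
through $D$ and commutes with $\sigma_\Psi$, it commutes with both factors.

The group $D$ acts on the pinned split $k$-group attached to $(\Psi,\Delta)$.
Twisting by $\sigma\mapsto\sigma^\star$ gives a quasisplit $k$-group $G_0$, on
which $\Gamma$ acts by $k$-automorphisms. Its pinning
$(B_0,T_0,\{E_\alpha\}_{\alpha\in\Delta})$ is stable under
$\Gal(k)\times\Gamma$. Let $N$ be the normalizer of $T_0$.

We identify $G_0$ and its subgroups with their groups of $K$-points, and write
$\sigma(\,\cdot\,)$ for the Galois action coming from $G_0$. Thus $\sigma$
acts on the characters of $T_0$ by $\sigma^\star$, and on $W$ by conjugation
by $\sigma^\star$. The identity $(\sigma\tau)_\Psi=\sigma_\Psi\tau_\Psi$ gives
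$c_{\sigma\tau}=c_\sigma\,\sigma(c_\tau)$, so $c\in Z^1(k,W^\Gamma)$.

\begin{lem}
\label{lem:twist}
Suppose that $z\in Z^1(k,N^\Gamma)$ lifts $c$. Then twisting $(G_0,T_0)$ by
$z$ yields a triple $(G,T,\varphi)$ whose root datum is $\Psi$, with the given
action of $\Gal(k)\times\Gamma$.
\end{lem}

\begin{proof}
By Galois descent, the maps $x\mapsto z_\sigma\,\sigma(x)\,z_\sigma\inv$ are
the Galois action of a $k$-form $G$ of $G_0$. They preserve $T_0$, which
therefore descends to a maximal $k$-torus $T$ of $G$, and they act on its
characters by $c_\sigma\sigma^\star=\sigma_\Psi$. They commute with $\Gamma$,
because each $z_\sigma$ is $\Gamma$-fixed. Hence $\Gamma$ acts on $G$ by
$k$-automorphisms, preserving $T$ and the Borel subgroup $B_0$ of $G_K$.
\end{proof}

\section{Representatives of Weyl group elements}
\label{sec:representatives}

For $\alpha\in\Delta$, the pinning determines a homomorphism
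$\xi_\alpha\colon\mathrm{SL}_2\to G_0$ over $K$. Put
$\dot s_\alpha=\xi_\alpha\smat{0}{1}{-1}{0}$, so that
$\dot s_\alpha^2=\alpha^\vee(-1)$. If $w=s_{\alpha_1}\cdots s_{\alpha_l}$ is a
reduced expression, then the representative
$\dot w=\dot s_{\alpha_1}\cdots\dot s_{\alpha_l}\in N$ depends only on $w$
(\cite{Tits}; see \cite[9.3.2--9.3.3]{Springer}). Since $\Gal(k)\times\Gamma$
permutes the $\dot s_\alpha$, the map $w\mapsto\dot w$ is equivariant for this
group.

Call a function $a\colon\Phi\to K^\times$ \emph{odd} if $a(-\beta)=-a(\beta)$
for all $\beta$. For $v\in W$, the composite $av=a\circ v$ is then odd too.
For odd $a$ and $w\in W$, define a representative of $w$ by
\begin{equation}
\label{eq:m}
m_a(w)=\Bigl(\prod_{\beta\in I(w)}\beta^\vee\bigl(a(\beta)\bigr)\Bigr)\dot w,
\qquad I(w)=\{\beta>0\mid w\inv\beta<0\}.
\end{equation}

\begin{lem}[cf.~{\cite[\S\S2.1--2.2]{LS}}]
\label{lem:product}
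We have $m_a(vw)=m_a(v)\,m_{av}(w)$ for all odd $a$ and all $v,w\in W$.
\end{lem}

\begin{proof}
By induction on the length of $v$, it suffices to treat $v=s=s_\alpha$ with
$\alpha\in\Delta$, for all $a$ and $w$. Suppose that $w\inv\alpha>0$. Then
$sw$ is longer than $w$, its Tits representative is $\dot s\dot w$, and
$I(sw)=\{\alpha\}\sqcup sI(w)$. Moving $\dot s$ to the right gives
\[
m_a(s)\,m_{as}(w)
=\alpha^\vee\bigl(a(\alpha)\bigr)
\Bigl(\prod_{\beta\in I(w)}(s\beta)^\vee\bigl(a(s\beta)\bigr)\Bigr)\dot s\dot w
=m_a(sw).
\]
If $w\inv\alpha<0$, then the case just treated applies to $as$ and $sw$, and
gives $m_{as}(w)=m_{as}(s)\,m_a(sw)$. Multiply on the left by $m_a(s)$, and
use
\[
m_a(s)\,m_{as}(s)
=\alpha^\vee\bigl(a(\alpha)/a(-\alpha)\bigr)\,\dot s^2
=\alpha^\vee(-1)^2=1. \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:odd}
There is an odd function $a$ such that $a(\gamma\beta)=a(\beta)$ and
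$a(\sigma_\Psi\beta)=\sigma(a(\beta))$ for all $\beta\in\Phi$,
$\gamma\in\Gamma$, and $\sigma\in\Gal(k)$.
\end{lem}

\begin{proof}
The group $\Gal(k)\times\{\pm1\}$ permutes the $\Gamma$-orbits in $\Phi$. Let
$O$ be one of them. Its roots all have the same sign, so $O\neq-O$. Let
$k_O\supseteq k_{\pm O}$ be the fixed fields of the stabilizers in $\Gal(k)$
of $O$ and of $\{O,-O\}$. If these fields are equal, put $b=1$. Otherwise they
form a separable quadratic extension, and we put $b=x-\bar x$, where
$x\in k_O\smallsetminus k_{\pm O}$ and $\bar x$ is its conjugate.

In both cases $b\neq0$, and $\sigma(b)=\epsilon b$ whenever
$\sigma_\Psi O=\epsilon O$ with $\epsilon\in\{\pm1\}$. We may therefore define
$a$ to be $\epsilon\,\sigma(b)$ on $\epsilon\,\sigma_\Psi O$, for all $\sigma$
and $\epsilon$. Do this for one $O$ in each orbit of $\Gal(k)\times\{\pm1\}$.
\end{proof}

\section{Proofs of Theorems}
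\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that two triples have equivariantly isomorphic root data. Their tori
split over $K$, so the isomorphism of root data is induced by an isomorphism
$\nu\colon(G_K,T_K)\to(G'_K,T'_K)$. A homomorphism of tori is determined by
its effect on characters, so $\nu|_{T_K}$ commutes with
$\Gal(k)\times\Gamma$. The triples are thus equivalent, and $\proj_\Gamma$ is
injective.

Given $\Psi$, choose $a$ as in Lemma~\ref{lem:odd}, and put
\[
z_\sigma=m_a(c_\sigma).
\]
Both $\gamma\in\Gamma$ and $\sigma^\star$ preserve the positive roots, and we
have $a(\beta)=a(\gamma\beta)$ and
$\sigma(a(\beta))=(ac_\sigma)(\sigma^\star\beta)$. Applying $\gamma$ and
$\sigma$ to \eqref{eq:m} therefore gives
\[
\gamma(m_a(w))=m_a(\gamma(w)),\qquad
\sigma(m_a(w))=m_{ac_\sigma}(\sigma(w)).
\]
The first identity shows that $z_\sigma\in N^\Gamma$. The second, together
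with Lemma~\ref{lem:product}, shows that
\[
z_\sigma\,\sigma(z_\tau)
=m_a(c_\sigma)\,m_{ac_\sigma}(\sigma(c_\tau))
=m_a(c_\sigma\,\sigma(c_\tau))
=z_{\sigma\tau}.
\]
Also, $z$ is continuous because $c$ is. By Lemma~\ref{lem:twist}, the class of
$\Psi$ is in the image of $\proj_\Gamma$.
\end{proof}

The rest of the paper concerns Theorem~\ref{thm:quasisplit}. We will find a
lift of $c$ that is a coboundary in $G_0^\Gamma$.

Let $U$ and $U^-$ be the subgroups of $G_0$ generated by the positive and the
negative root groups. Let $\lambda$ be the sum of the positive coroots. It is
$\Gamma$-fixed, and its pairing with a root is twice the height of that root.

Let $Z$ be the center of $G_0$, and let $\fg$, $\ft$, and $\fu$ be the Lie
algebras over $K$ of $G_0/Z$, of $T_0/Z$, and of the image of $U$. Thus
$\ft=\Hom(\mathbb{Z}\Phi,K)$. We write $\beta(X)$ for the value of $X\in\ft$
on $\beta$, and call $X$ \emph{regular} if $\beta(X)\neq0$ for all
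$\beta\in\Phi$. Viewing the $E_\alpha$ in $\fg$, put
$E=\sum_{\alpha\in\Delta}E_\alpha$. This element is fixed by
$\Gal(k)\times\Gamma$.

\begin{lem}
\label{lem:kostant}
Let $X\in\ft$ be regular.
\begin{enumerate}[(i)]
\item
There is a unique $u_X\in U$ such that $\Ad(u_X)X=X+E$.
\item
Each $w\in W$ has a unique representative $n_X(w)\in N$ of the form
$u_X\inv\,y\,u_{w\inv X}$ with $y\in U^-$. If $X$ and $w$ are $\Gamma$-fixed,
then so are all three factors.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\beta>0$, the element with coordinate $t$ in the root group of
$\beta$ changes any element of $X+\fu$ by $-t\beta(X)$ times a fixed root
vector for $\beta$, plus terms of greater height. By induction on height, $U$
acts transitively on $X+\fu$. The factors of lowest height in an element
$u\neq1$ of $U$ show in the same way that $\Ad(u)X\neq X$.

(ii) The quotient of two such representatives lies in
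$T_0\cap u_X\inv U^-u_X$, which is trivial. This proves uniqueness, and the
statement about $\Gamma$ follows from uniqueness here and in (i).

A product $n_X(v)\,n_{v\inv X}(w)$ has the form required of $n_X(vw)$. So we
need only prove existence for $w=s=s_\alpha$ with $\alpha\in\Delta$. Put
$t=\alpha(X)\neq0$ and $x=\xi_\alpha\smat{1}{0}{t}{1}\in U^-$. Let $H_\alpha$
and $E_{-\alpha}$ be the images in $\fg$ of $\smat{1}{0}{0}{-1}$ and
$\smat{0}{0}{1}{0}$ under the differential of $\xi_\alpha$. Then
\[
\Ad(x)X=X+t\alpha(X)E_{-\alpha},\qquad
\Ad(x)E_\alpha=E_\alpha-tH_\alpha-t^2E_{-\alpha},
\]
and $x$ fixes $E_\beta$ for every other simple root $\beta$. Adding, we get
\[
\Ad(x)(X+E)=X-\alpha(X)H_\alpha+E=sX+E.
\]
Hence $n=u_X\inv x\inv u_{sX}$ carries $sX$ to $X$. Both of these elements
have centralizer $\ft$ in $\fg$, so their stabilizers in $G_0/Z$ both have
identity component $T_0/Z$. It follows that $n\in N$. Since
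$n\in Ux\inv U\subseteq B_0\dot sB_0$, the Bruhat decomposition shows that $n$
represents $s$.
\end{proof}

\begin{lem}
\label{lem:unipotent}
The set $H^1(k,(U^-)^\Gamma)$ is trivial.
\end{lem}

\begin{proof}
For $i\geq1$, let $U_i$ be generated by the root groups of height at most
$-i$. By induction along this filtration, it suffices to show that
$H^1(k,V_i)=0$, where $V_i=U_i^\Gamma/U_{i+1}^\Gamma$.

Now $V_i$ is an additive subgroup of the $K$-vector space $U_i/U_{i+1}$, on
which $\Gal(k)$ acts semilinearly. Conjugation by $\lambda(t)\inv$ shows that
$V_i$ is stable under multiplication by $t^{2i}$ for $t\in K^\times$. As $K$
is separably closed, its $2i$-th powers form the subfield $K^q$ of $q$-th
powers, where $q$ is the largest power of $\chr k$ dividing $2i$ (and $q=1$ in
characteristic zero). Thus $V_i$ is a $K^q$-vector space with a continuous
semilinear action of $\Gal(k)=\Gal(K^q/k^q)$, and the additive form of
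Hilbert's Theorem~90 applies.
\end{proof}

Call two adjacent simple roots a \emph{folded pair} if they lie in one
$\Gamma$-orbit. From the list of Dynkin diagrams, a folded pair is the middle
pair of a component of type $A_{2r}$ that some element of $\Gamma$ reverses.

\begin{lem}
\label{lem:regular}
Suppose that $\chr k\neq2$, or that there are no folded pairs. Then no root
vanishes identically on $\ft^\Gamma$.
\end{lem}

\begin{proof}
For a $\Gamma$-orbit $J\subseteq\Delta$, let $w_J\in W^\Gamma$ be the longest
element of the Weyl group of $J$. Choose $w$ of maximal length in the group
generated by the $w_J$. If $w$ kept one root of some $J$ positive, it would
keep all of $J$ positive, and $ww_J$ would be longer. So $w$ makes every
positive root negative.

Given $\beta>0$, apply the factors $w_J$ of $w$ to it one at a time. We reach
a positive root $\beta'\in W^\Gamma\beta$ that some $w_J$ makes negative. Then
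$\beta'$ is in the span of $J$, so it is either simple or the sum of a folded
pair. The height function is an element of $\ft^\Gamma$, and its value on
$\beta'$ is accordingly $1$ or $2$, which is nonzero by hypothesis. Since
$W^\Gamma$ preserves $\ft^\Gamma$, the root $\beta$ does not vanish on
$\ft^\Gamma$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasisplit}]
We claim that for every $G_0$ with a $\Gal(k)\times\Gamma$-stable pinning, and
every $c\in Z^1(k,W^\Gamma)$, there is some $g\in G_0^\Gamma$ such that each
$g\inv\sigma(g)$ lies in $N$ and represents $c_\sigma$.

The claim implies the theorem. Indeed, let $\Psi$ be the root datum of the
given class, and apply Lemma~\ref{lem:twist} to $z_\sigma=g\inv\sigma(g)$. The
resulting triple $(G,T,\varphi)$ lies in that class by
Theorem~\ref{thm:main}, and $\Int(g)$ is a $\Gamma$-equivariant
$k$-isomorphism from $G$ to $G_0$.

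To prove the claim, we first arrange that Lemma~\ref{lem:regular} applies.
Suppose that $\chr k=2$. In each component containing a folded pair, write the
roots as $\epsilon_i-\epsilon_j$ with $-r\leq i,j\leq r$, the reversal being
$\epsilon_i\mapsto-\epsilon_{-i}$, and discard the roots that involve
$\epsilon_0$. What remains of $\Phi$ is the root system of a Levi subgroup
$L\supseteq T_0$ over $K$. We obtain a base and a pinning of $L$ by replacing
each folded pair $\{\alpha,\alpha'\}$ with $\alpha+\alpha'$, and its two root
vectors with $[E_\alpha,E_{\alpha'}]=[E_{\alpha'},E_\alpha]$. Both $L$ and
this pinning are stable under $\Gal(k)\times\Gamma$. A permutation that
commutes with $i\mapsto-i$ fixes $0$, so $W^\Gamma$ lies in the Weyl group of
$L$. We may therefore replace $G_0$ by $L$. The altered components have type
$A_{2r-1}$, so no folded pairs remain.

Suppose that $k$ is infinite. The maps $X\mapsto c_\sigma\,\sigma(X)$ form a
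semilinear action of $\Gal(k)$ on $\ft^\Gamma$, so their fixed points form a
$k$-subspace that spans $\ft^\Gamma$. By Lemma~\ref{lem:regular}, this
subspace contains a regular element $X$. Then $c_\sigma\inv X=\sigma(X)$, and
$u_{\sigma(X)}=\sigma(u_X)$ by uniqueness. Thus Lemma~\ref{lem:kostant} gives
\[
z_\sigma:=n_X(c_\sigma)=u_X\inv\,y_\sigma\,\sigma(u_X),
\qquad u_X\in U^\Gamma,\quad y_\sigma\in(U^-)^\Gamma .
\]
The element
$z_\sigma\,\sigma(z_\tau)=u_X\inv\,y_\sigma\,\sigma(y_\tau)\,\sigma\tau(u_X)$
represents $c_{\sigma\tau}$, so uniqueness forces
$y_\sigma\,\sigma(y_\tau)=y_{\sigma\tau}$. The cocycle $y$ is continuous
because $z$ is. By Lemma~\ref{lem:unipotent}, we have
$y_\sigma=h\inv\sigma(h)$ for some $h\in(U^-)^\Gamma$. Take $g=hu_X$.

Finally, suppose that $k$ is finite, with Frobenius element $F\in\Gal(k)$. The
identity component $H$ of the closed subgroup $G_0^\Gamma$ is $F$-stable. It
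contains $U^\Gamma$ and $(U^-)^\Gamma$, since conjugation by
$\lambda(t)^{\pm1}$ contracts these groups to $1$ as $t\to0$. As $K$ is
infinite, $\ft^\Gamma$ contains a regular element $X$, and then
$n_X(c_F)\in H$ by Lemma~\ref{lem:kostant}. Lang's theorem \cite{Lang} says
that $g\mapsto g\inv F(g)$ maps the connected group $H$ onto itself. Choose
$g\in H$ with $g\inv F(g)=n_X(c_F)$. The cocycle identity shows that
$g\inv\sigma(g)$ represents $c_\sigma$ whenever $\sigma$ is a power of $F$,
and hence, by continuity, for all $\sigma$.
\end{proof}

\begin{rem}
When $\Gamma$ is trivial, the claim just proved is the Gille--Raghunathan
theorem. It is thus a consequence of the argument above, over every field.
\end{rem}

\end{document}
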